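\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\pa}{\partial}

\begin{document}

\title[Wronskian Solutions of the KdV Equation]
{Wronskian Solutions of the Korteweg-de Vries Equation:
Necessary and Sufficient Conditions and Completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Necessary and sufficient conditions are given for a Wronskian of smooth
solutions of $\phi_t=-4\phi_{xxx}$ to generate a solution of the
Korteweg-de Vries equation, and for it to solve the bilinear form of the
equation. The known sufficient condition $-\Phi_{xx}=\Lambda\Phi$ is not
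necessary. All other admissible entries are constructed from it by means
of a Weyl algebra, and they include Airy functions. The known condition
is necessary when the Wronskian has minimal size, and also when its
entries have order at most one. It is further proved that every solution
which is rational in $x$ and in finitely many exponentials
$\e^{\omega x}$, with arbitrary complex frequencies, is either linear in
$x$ or a Galilean transform of a Wronskian solution of Ma and You. In
particular, the more general constant coefficient systems which they
proposed yield no additional solutions.
\end{abstract}

\maketitle

\section{Introduction}

The Korteweg-de Vries (KdV) equation
\begin{equation}\label{kdv}
u_t-6uu_x+u_{xxx}=0
\end{equation}
has a large stock of explicit solutions, among them solitons
\cite{Hirota}, rational solutions \cite{AM,AMM}, positons \cite{Matveev}
and complexitons \cite{Ma}. All of these can be written in terms of
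Wronskian determinants, and the stock has grown as the conditions on the
entries have been relaxed. It is natural to ask how far this process can
go.

Hirota's substitution $u=-2\pa_x^2\ln f$ leads to the bilinear KdV
equation
\begin{equation}\label{bkdv}
\Delta(f):=f_{xt}f-f_tf_x+f_{xxxx}f-4f_{xxx}f_x+3f_{xx}^2=0.
\end{equation}
The two equations are linked by the identities
\begin{equation}\label{link}
\begin{gathered}
u_t-6uu_x+u_{xxx}=-2\bigl(\Delta(f)/f^2\bigr)_x,\\
\Delta(f)/f^2=(\ln f)_{xt}+(\ln f)_{xxxx}+6(\ln f)_{xx}^2 .
\end{gathered}
\end{equation}
In the Wronskian technique one takes
\[
f=W(\Phi)=\det(\Phi,\pa_x\Phi,\dots,\pa_x^{N-1}\Phi),\qquad
\Phi=(\phi_1,\dots,\phi_N)^T,
\]
and imposes a temporal and a spatial condition,
\begin{align}
\Phi_t&=-4\Phi_{xxx},\label{time}\\
-\Phi_{xx}&=\Lambda\Phi,\label{space}
\end{align}
with a constant matrix $\Lambda$. That $f$ then solves \eqref{bkdv} was
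shown for diagonal $\Lambda$ by Satsuma \cite{Satsuma} and by Freeman and
Nimmo \cite{FN}, for triangular $\Lambda$ by Sirianunpiboon, Howard and
Roy \cite{SHR}, and for arbitrary $\Lambda$ by Ma and You \cite{MY}, who
also solved the linear system. Zhang \cite{Z1} added a term $\Xi(t)\Phi$
to \eqref{time}, allowed $\Lambda$ to depend on $t$, and showed that a
change of basis leads back to \eqref{time} and \eqref{space}. Later
accounts of the Wronskian and bilinear methods are \cite{Z2,Z3}. We call
the solutions $u$ obtained from \eqref{time} and \eqref{space}, together
with $u=0$, the \emph{standard Wronskian solutions}.

All the conditions just mentioned are sufficient ones. Ma and You asked
whether there are other suitable conditions among the systems
\begin{equation}\label{question}
-\Phi_{xx}=A_1\Phi_x+A_2\Phi,\qquad \Phi_t=A_3\Phi_{xxx}+A_4\Phi
\end{equation}
with constant matrices $A_i$, and they raised a similar question for
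double Wronskians. In Sato's theory \cite{SW}, a condition of the type
\eqref{space} expresses that all even flows of the
Kadomtsev-Petviashvili (KP) hierarchy are trivial. This does not provide
a converse, since \eqref{kdv} constrains the KP tau function only on the
$(x,t)$-plane.

In this paper we prove two classification theorems. In
Section~\ref{s:cond} we retain \eqref{time}, impose no spatial condition,
and determine all smooth $\Phi$ for which $W(\Phi)$ generates a solution
of \eqref{kdv} or solves \eqref{bkdv}. The resulting class of entries is
strictly larger than the one defined by \eqref{space}, but $u$ is always
a standard Wronskian solution. In Section~\ref{s:complete} we give up the
determinant as well, and find all solutions that are rational in $x$ and
in finitely many exponentials. This determines every solution that can
come from \eqref{question}, or from double Wronskians subject to constant
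coefficient systems of the same kind. Section~\ref{s:ex} gives examples
of the new entries.

We know of no earlier form of the first theorem. The closest predecessors
of the second concern rational potentials \cite{AMM,AM,DG} and simply
periodic ones \cite{BL,Chalykh,Weikard,GUW}, that is, rational functions
of $x$ alone or of a single exponential. Here any number of
incommensurable frequencies may occur together with $x$, and nothing is
assumed at infinity. This generality is needed to include generic
multi-solitons, positons and complexitons.

\section{Necessary and sufficient conditions on Wronskian solutions}
\label{s:cond}

Write $\pa=\pa_x$, and let $\Omega=I\times J$ be a product of open
intervals in the $(x,t)$-plane. Functions may be complex valued, and
``analytic'' means real analytic. Let $\cS$ be the space of $C^\infty$
solutions of $\phi_t=-4\phi_{xxx}$ on $\Omega$. The operators $\pa$ and
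\[
M=x-12t\pa^2
\]
commute with $\pa_t+4\pa^3$ and satisfy $[\pa,M]=1$. They generate a Weyl
algebra $\cA$ over $\C$, which acts on $\cS$. \emph{Kernels and preimages
are taken in $\cS$ throughout this section.}

The Wronskian $W(V)$ of a finite-dimensional space $V\subset\cS$ is
defined up to a constant factor, with $W(0)=1$. We say that $V$ is
\emph{standard} if $W(V)$ has no zeros in $\Omega$ and $\pa^2V\subset V$.
The last inclusion is \eqref{space}. A triple $(V_0,P,Q)$ is
\emph{admissible} if $V_0$ is a standard space, $P$ is a monic polynomial
with constant coefficients,
\[
Q=q_0\pa^d+q_1\pa^{d-1}+\cdots\in\cA
\]
has a leading coefficient without zeros in $\Omega$, and
\begin{equation}\label{adm}
Q\bigl(\ker P(\pa)\bigr)\subset V_0 .
\end{equation}
We put $q_1=0$ if $d=0$. By Lemma~\ref{l:int} below, $q_0$ and $q_1$
depend on $t$ only. Condition \eqref{adm} is linear in $Q$, and it is
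void when $P=1$.

\begin{theorem}\label{t:main}
Let $\phi_1,\dots,\phi_N\in\cS$ have a Wronskian $f$ without zeros in
$\Omega$. Let $V$ be their span and $u=-2\pa^2\ln f$. The following
statements are equivalent.
\begin{enumerate}
\item[(a)] The function $u$ solves the KdV equation \eqref{kdv}.
\item[(b)] There is an admissible triple $(V_0,P,Q)$ such that
\begin{equation}\label{V}
V=\{P(\pa)\chi:\ \chi\in\cS,\ Q\chi\in V_0\}.
\end{equation}
\item[(c)] There is a standard space $V_0$ such that
$f=c(t)\,\e^{\beta(t)x}\,W(V_0)$ for some functions $c$ and $\beta$.
\end{enumerate}
If they hold and $V$ is not standard, then $V_0$ can be chosen with
$\dim V_0<N$.

Conversely, for every admissible triple, \eqref{V} defines a space of
dimension $\dim V_0+d-\deg P$ whose Wronskian $f$ has no zeros. It
satisfies \textup{(c)} with the same $V_0$ and with
$\beta=\mathrm{const}-q_1/q_0$, and $f$ solves the bilinear equation
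\eqref{bkdv} if and only if $q_1/q_0$ is constant.
\end{theorem}

The choice $P=Q=1$ gives the conditions of \cite{MY}. The proof requires
some notation and five lemmas. Put
\[
H=\pa^2-u,\qquad B=-4\pa^3+6u\pa+3u_x,\qquad B_0=-4\pa^3,
\]
so that \eqref{kdv} is the Lax equation $H_t=[B,H]$. A subscript on an
operator denotes differentiation of its coefficients. The \emph{Wronskian
operator} of $V$ is
\[
K=\pa^N+w_1\pa^{N-1}+\cdots+w_N,\qquad
K\psi=W(\phi_1,\dots,\phi_N,\psi)/f,
\]
and we set $w_j=0$ for $j>N$. Since $w_1=-f_x/f$, we have $u=2w_{1,x}$.
Division with remainder shows that every differential operator in $\pa$
which annihilates $V$ has $K$ as a right factor. We give
$w_j^{(l)}=\pa^lw_j$ the weight $j+l$.

Let $f_y$ and $f_{yy}$ be the first two derivatives of
$W(\Phi+y\Phi_{xx}+\frac12y^2\Phi_{xxxx})$ at $y=0$. Freeman and Nimmo
\cite{FN} showed that the bilinear KP equation for a Wronskian is a
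Pl\"ucker relation among the columns $\pa^j\Phi$. In our normalization,
their result says that \eqref{time} alone implies
\begin{equation}\label{kp}
\Delta(f)=3(f_y^2-ff_{yy}).
\end{equation}
Under \eqref{space} one has $f_y=-(\operatorname{tr}\Lambda)f$ and
$f_{yy}=(\operatorname{tr}\Lambda)^2f$. Hence $\Delta(W(V_0))=0$ for
every standard $V_0$, as in \cite{MY}.

\begin{lemma}\label{l:K}
The function $v=f_y/f$ equals $w_1^2-w_{1,x}-2w_2$, and
\begin{equation}\label{Kt}
K_t=(B-6v_x)K-KB_0 .
\end{equation}
\end{lemma}

\begin{proof}
Differentiation by columns gives $f_{xx}-f_y=2w_2f$, which is the first
claim. Differentiating $K\phi_i=0$ in $t$, we see that $K_t+KB_0$
annihilates $V$. Thus
$K_t+KB_0=(B_0+b_2\pa^2+b_1\pa+b_0)K$ for some functions $b_i$. The
coefficients of $\pa^{N+2}$, $\pa^{N+1}$ and $\pa^N$ give
\[
b_2=0,\quad b_1=12w_{1,x}=6u,\quad
b_0=12(w_{2,x}+w_{1,xx}-w_1w_{1,x})=3u_x-6v_x .\qedhere
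\]
\end{proof}

Elements of $\cS$ need not be analytic. However, \eqref{kdv} and
\eqref{time} have different dispersion relations, and together they force
analyticity.

\begin{lemma}\label{l:an}
If $u$ solves \eqref{kdv}, then $\phi_1,\dots,\phi_N$ are analytic in
$\Omega$.
\end{lemma}

\begin{proof}
The coefficient of $\pa^{N-j}$ in \eqref{Kt} is
\begin{equation}\label{wt}
w_{j,t}=-4w_j^{(3)}-12w_{j+1}^{(2)}-12w_{j+2}^{(1)}
+b_1(w_j^{(1)}+w_{j+1})+b_0w_j,\qquad 1\le j\le N .
\end{equation}
Regard the $w_j^{(l)}$ as indeterminates. On the polynomial ring which
they generate, \eqref{wt} defines a derivation $\pa_t$ of weight $3$
commuting with $\pa$. Let $\mathfrak m$ be the ideal generated by all the
indeterminates. Let $\mathfrak j$ be the ideal generated by
$E=\pa_tu-6uu_x+u_{xxx}$, where $u=2w_1^{(1)}$, and by all its
derivatives $\pa^a\pa_t^bE$. Both ideals are homogeneous and stable under
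$\pa$ and $\pa_t$.

We compute in the vector space
$\mathfrak m/(\mathfrak m^2+\mathfrak j)$ with the operator
$\Theta=\pa_t+4\pa^3$. By \eqref{wt},
\[
\Theta w_j=-12(\pa^2w_{j+1}+\pa w_{j+2}),
\]
so $\Theta^N=0$. The relation $E=0$ reads
$\Theta\pa w_1=3\pa^3\pa w_1$. It follows that $\pa^{3N+1}w_1=0$, and
hence $\pa^{3N+1}\Theta^{j-1}w_1=0$ for all $j\ge1$. Now
$\Theta^{j-1}w_1$ is $(-12)^{j-1}\pa^{2j-2}w_j$ plus a combination of
derivatives of the $w_i$ with $i>j$. Descending induction on $j$ gives an
integer $L\ge1$ with $\pa^Lw_j=0$ for all $j$.

Thus, for $l\ge L$, the indeterminate $w_j^{(l)}$ is congruent modulo
$\mathfrak j$ to an element of $\mathfrak m^2$ of the same weight. Such
an element involves only indeterminates of smaller weight. By induction
on the weight, every polynomial is congruent modulo $\mathfrak j$ to a
polynomial in the finite vector $\mathbf w=(w_j^{(l)})_{j\le N,\,l<L}$.

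For the given functions all elements of $\mathfrak j$ vanish. Therefore
$\mathbf w_x=G_1(\mathbf w)$ and $\mathbf w_t=G_2(\mathbf w)$ with
polynomial vector fields $G_1$ and $G_2$. Locally $\mathbf w(x,t)$ is
obtained by composing their flows, so it is analytic. Finally, by
$K\phi_i=0$ and \eqref{time}, the vector
$(\phi_i,\dots,\pa^{N-1}\phi_i)$ satisfies linear ordinary differential
systems in $x$ and in $t$ with analytic coefficients. It is therefore
analytic too.
\end{proof}

We next use an estimate of Gundersen \cite[Corollary 2]{Gundersen}. If
$g$ is a transcendental entire function of order at most $\rho<\infty$,
$l\ge1$ and $\varepsilon>0$, then
$|g^{(l)}(x)/g(x)|\le|x|^{l(\rho-1+\varepsilon)}$ for all complex $x$
with $|x|>1$ and $|x|$ outside a set of finite logarithmic measure. For
$\rho\ge1$ this clearly holds for nonzero polynomials as well.

\begin{lemma}\label{l:gr}
Consider the Wronskian operator of $N$ linearly independent entire
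functions of order at most $\rho$, where $\rho\ge1$, and let
$\varepsilon>0$. Every polynomial of weight $s$ in the $w_j^{(l)}$ is
$O(|x|^{s(\rho-1+\varepsilon)})$ as $|x|\to\infty$ outside a set of radii
of finite logarithmic measure.
\end{lemma}

\begin{proof}
Let $W_j$ be the Wronskian of the first $j$ functions, and $W_0=1$. Each
$W_j$ is a nonzero entire function of order at most $\rho$. The classical
factorization
\[
K=(\pa-a_N)\cdots(\pa-a_1),\qquad a_j=W_j'/W_j-W_{j-1}'/W_{j-1},
\]
shows that a polynomial of weight $s$ is a linear combination of products
of quotients $W_j^{(l)}/W_j$ in which the numbers $l$ add up to $s$.
Apply Gundersen's estimate to each factor.
\end{proof}

\begin{lemma}\label{l:v}
If $u$ solves \eqref{kdv}, then $v_{xx}=0$.
\end{lemma}

\begin{proof}
Fix $(x_0,t_0)\in\Omega$. By Lemma~\ref{l:an} and Cauchy's inequalities,
there are a complex disc $D$ about $t_0$ and a constant $C$ such that
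\[
|\pa^{3n+j}\phi_i(x_0,t)|=4^{-n}|\pa_t^n\pa^j\phi_i(x_0,t)|\le C^{n+1}n!,
\qquad t\in D,\ n\ge0,\ j=0,1,2 .
\]
The Taylor series in $x$ therefore extends $\phi_i$ holomorphically to
$\C\times D$, and the extension has order at most $3/2$ in $x$. Shrink
$D$ so that $f(x_0,t)\ne0$ on $D$. By \eqref{link} we have
$\Delta(f)=\kappa(t)f^2$, with $\kappa$ holomorphic on $D$. This identity
and \eqref{kp} persist on $\C\times D$, and they give
\begin{equation}\label{div}
3f_y^2=f\,(3f_{yy}+\kappa f).
\end{equation}

The curve $f=0$ contains no line $t=\mathrm{const}$. Hence, near each of
its points outside a discrete set, $f=(x-\xi(t))^mg$ with $m\ge1$ and
holomorphic functions $\xi$ and $g$, where $g$ has no zeros. By
\eqref{link}, the coefficient of $(x-\xi(t))^{-4}$ in $\Delta(f)/f^2$ is
$6m(m-1)$. It must vanish, so $m=1$. By \eqref{div}, $f_y$ vanishes on
the curve. Thus $v=f_y/f$ is holomorphic outside a discrete set, and by
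Hartogs' theorem it is holomorphic on $\C\times D$.

By Lemma~\ref{l:K}, $v$ has weight $2$. For fixed $t\in D$,
Lemma~\ref{l:gr} with $\rho=3/2$ and $\varepsilon=1/4$ gives
$v=O(|x|^{3/2})$ on a sequence of circles whose radii tend to infinity.
Since $v$ is entire in $x$, Cauchy's inequalities give $v_{xx}=0$ on
$\C\times D$. By analyticity the same holds in $\Omega$.
\end{proof}

For an analytic solution $u$ of \eqref{kdv} in $\Omega$, let $\cI(u)$ be
the space of differential operators $X$ in $\pa$, with analytic
coefficients, such that
\begin{equation}\label{int}
X_t=BX-XB_0,\quad\text{that is,}\quad(\pa_t-B)X=X(\pa_t-B_0).
\end{equation}
Put $\delta X=HX-X\pa^2$. The idea of producing an intertwining operator
by iterating $\delta$ is due to Berest \cite{Berest}, and is related to
the ad-conditions of \cite{DG}. In our setting the iteration terminates
because of the time evolution. Part (iii) of the next lemma is the known
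description of the symmetry operators of \eqref{time}; compare \cite{PS}.

\begin{lemma}\label{l:int}
Let $X=p\pa^n+q\pa^{n-1}+s\pa^{n-2}+\cdots\in\cI(u)$, where coefficients
of negative powers of $\pa$ are zero.
\begin{enumerate}
\item[(i)] We have $p_x=0$ and $2q_x=up$. The operator $\delta X$ belongs
to $\cI(u)$ and has order less than $n$. If $\delta X=0$, then $p$ is
constant.
\item[(ii)] If $p$ has no zeros, then $\ker X$ has dimension $n$, its
Wronskian has no zeros, and its Wronskian operator is $p^{-1}X$.
\item[(iii)] We have $\cI(0)=\cA$. An element of $\cA$ which vanishes at
one time is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The coefficients of $\pa^{n+2}$, $\pa^{n+1}$ and $\pa^n$ in
\eqref{int} give in turn
\[
p_x=0,\qquad 2q_x=up,\qquad p_t=-6(2s_x+q_{xx}-uq).
\]
Hence in $\delta X=2X_x\pa+X_{xx}-uX$ the coefficients of $\pa^{n+1}$ and
$\pa^n$ vanish, and that of $\pa^{n-1}$ is $-p_t/6$. Both $HX$ and
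$X\pa^2$ satisfy \eqref{int}, the former because $H_t=[B,H]$.

(ii) Let $\Psi$ be a column of $n$ analytic functions which form a
fundamental system of $X\psi=0$ for each $t$. By \eqref{int},
$(\pa_t-B_0)\Psi=C(t)\Psi$ for an analytic matrix $C$. For a row vector
$\mathbf c(t)$, the function $\mathbf c\Psi$ lies in $\cS$ exactly when
$\mathbf c_t=-\mathbf cC$. A fundamental matrix of this system gives the
claim.

(iii) The algebra $\cI(0)$ contains $\pa$ and $M$. If
$X=\sum p_j\pa^j\in\cI(0)$, then
\[
12p_{j,x}=-p_{j+2,t}-12p_{j+1,xx}-4p_{j+2,xxx},\qquad j\ge0 .
\]
By descending induction, all $p_j$ are polynomials in $x$. Since
$x=M+12t_0\pa^2$ at $t=t_0$, the operator $X$ agrees at that time with an
element of $\cA$. An element of $\cI(0)$ which vanishes at $t_0$ has all
its $t$-derivatives zero there, by \eqref{int}, and so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
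We first prove the last paragraph of the theorem, which includes
(b)$\Rightarrow$(c). Let $(V_0,P,Q)$ be admissible and $n=\dim V_0$. Let
$K_0$ be the Wronskian operator of $V_0$, and $u_0=-2\pa^2\ln W(V_0)$.
Then $u_0$ is an analytic solution of \eqref{kdv}. The function $v$ of a
standard space is constant, so $K_0\in\cI(u_0)$ by Lemma~\ref{l:K}. Hence
$K_0Q\in\cI(u_0)$, and $\ker(K_0Q)=Q^{-1}V_0$ has dimension $n+d$ by
Lemma~\ref{l:int}(ii).

By \eqref{adm}, $K_0Q$ annihilates $\ker P(\pa)$, whose Wronskian
operator is $P(\pa)$. Therefore
\begin{equation}\label{fact}
K_0Q=XP(\pa)
\end{equation}
for an operator $X$ of order $n+d-\deg P$ with leading coefficient $q_0$.
Cancelling $P(\pa)$ on the right in \eqref{int} shows that
$X\in\cI(u_0)$. Now $P(\pa)$ maps $Q^{-1}V_0$ into $\ker X$ with a kernel
of dimension $\deg P$. By counting dimensions, the map is onto. So the
space \eqref{V} is $\ker X$, its Wronskian $f$ has no zeros, and its
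Wronskian operator is $q_0^{-1}X$. Comparing the second coefficients in
\eqref{fact}, we find
\[
(\ln f)_x=(\ln W(V_0))_x-q_1/q_0+\mathrm{const}.
\]
This is (c) with the stated $\beta$. By \eqref{link} it follows that
$\Delta(f)=\beta'(t)f^2$, which gives the criterion for \eqref{bkdv}.

The implication (c)$\Rightarrow$(a) holds because
$u=-2\pa^2\ln W(V_0)$.

Now assume (a). By Lemmas~\ref{l:an} and \ref{l:v}, $K$ has analytic
coefficients and $v_x$ is a function of $t$ alone. Put
\[
\gamma(t)=\exp\Bigl(6\int_{t_0}^tv_x\,dt'\Bigr),\qquad X=\gamma K .
\]
Then $X\in\cI(u)$ by \eqref{Kt}. By Lemma~\ref{l:int}(i),
$\delta^{N+1}X=0$. Let $\delta^mX$ be the last nonzero iterate. Its
leading coefficient is constant, and on dividing by it we obtain a monic
operator $K_0\in\cI(u)$ of order $n\le N-m$ with
\begin{equation}\label{darboux}
HK_0=K_0\pa^2 .
\end{equation}
By \eqref{darboux} and Lemma~\ref{l:int}(ii), $V_0=\ker K_0$ is a
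standard space of dimension $n$. If $m=0$, then $V=V_0$. Otherwise $n<N$.

It remains to construct $P$ and $Q$. Let $*$ denote the formal adjoint,
taken without complex conjugation. We have $H^*=H$, $B^*=-B$ and
$B_0^*=-B_0$. Hence $(K_0^*)_t=B_0K_0^*-K_0^*B$, and
\begin{equation}\label{adj}
\pa^2K_0^*=K_0^*H,\qquad K_0^*\,\cI(u)\subset\cI(0)=\cA .
\end{equation}
In particular $Z=K_0^*K_0$ lies in $\cA$ and commutes with $\pa^2$. The
equation $2Z_x\pa+Z_{xx}=0$ forces $Z_x=0$, and then $Z_t=[B_0,Z]=0$.
Since also $Z^*=Z$, we have $Z=\sigma(\pa^2)$ for a polynomial $\sigma$
with constant coefficients and leading coefficient $\pm1$. From
$K_0K_0^*K_0=K_0\sigma(\pa^2)=\sigma(H)K_0$ we get
$K_0K_0^*=\sigma(H)$.

Left multiplication by $H$ and right multiplication by $\pa^2$ are
commuting maps $\mathsf L$ and $\mathsf R$ of $\cI(u)$, and
$\delta=\mathsf L-\mathsf R$ divides
$\sigma(\mathsf L)-\sigma(\mathsf R)$. For an even integer $\nu>N$ we
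therefore have $(\sigma(\mathsf L)-\sigma(\mathsf R))^\nu X=0$. Expanding
the power gives $Y\in\cI(u)$ with
\[
X\sigma(\pa^2)^\nu=\sigma(H)Y=K_0(K_0^*Y).
\]
This is \eqref{fact} with $P(\pa)=\sigma(\pa^2)^\nu$ and
$Q=K_0^*Y\in\cA$. The leading coefficient of $Q$ is $\gamma$, and
\eqref{adm} follows from \eqref{fact}. So the triple is admissible. By
the first part of the proof, the right side of \eqref{V} is $\ker X=V$.
This proves (b).
\end{proof}

We can now say when the spatial condition \eqref{space} is itself
necessary.

\begin{theorem}\label{t:nec}
In the setting of Theorem~\ref{t:main}, suppose that $u$ solves
\eqref{kdv}.
\begin{enumerate}
\item[(i)] If $u$ is not generated by a Wronskian of fewer than $N$
elements of $\cS$ (the empty Wronskian included), then \eqref{space}
holds.
\item[(ii)] Condition \eqref{space} holds if and only if, for some
$t_1\in J$, all $\phi_i(\cdot,t_1)$ extend to entire functions of order
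at most one.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from the bound on $\dim V_0$ in Theorem~\ref{t:main}.
Solutions of \eqref{space} are exponential polynomials in $x$, which
gives one half of (ii). For the other half, take $X$ and $K_0$ as in the
proof of (a)$\Rightarrow$(b). The coefficients of $K_0^*X\in\cA$ are
polynomials in $x$. Apply Lemma~\ref{l:gr} with $\rho=1$ and small
$\varepsilon$ to $V$ and $V_0$ at time $t_1$. It shows that these
polynomials are $O(|x|^{1/2})$ on arbitrarily large circles, so they are
constants. Thus $[\pa^2,K_0^*X]$ vanishes at $t_1$, and by
Lemma~\ref{l:int}(iii) it vanishes identically. By \eqref{adj} it equals
$K_0^*\,\delta X$. Hence $\delta X=0$ and $V=V_0$.
\end{proof}

\noindent\textbf{Observation I.} If the $\phi_i$ are real, then so are
$X$, $K_0$, $P$ and $Q$ in the proof of (a)$\Rightarrow$(b). The space
$V_0$ then has a real basis and a real matrix $\Lambda$, as in \cite{MY}.

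\smallskip
\noindent\textbf{Observation II.} The theorems also cover the law
$\Phi_t=-4\Phi_{xxx}+\Xi(t)\Phi$ of \cite{Z1}. As noted there, if
$G_t=-G\Xi$ with $G(t)$ invertible, then $G\Phi$ satisfies \eqref{time},
and the Wronskian is only multiplied by $\det G(t)$.

\section{Completeness of the standard Wronskian solutions}
\label{s:complete}

We now drop \eqref{time}, and with it the assumption that $u$ comes from
a determinant. Let $F$ be the field of quotients of analytic functions of
$t\in J$. Let $\Gamma$ be a finitely generated additive subgroup of $\C$,
with basis $\omega_1,\dots,\omega_r$. Denote by $R$ the ring of finite
sums
\[
\sum c_{j,\omega}(t)\,x^j\e^{\omega x},\qquad
c_{j,\omega}\in F,\ j\ge0,\ \omega\in\Gamma,
\]
and by $\mathcal F$ its field of fractions.

\begin{theorem}\label{t:complete}
If $u\in\mathcal F$ solves the KdV equation \eqref{kdv}, then either
\begin{equation}\label{alt}
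u=-\frac{x-x_0}{6(t-t_0)}\qquad\text{or}\qquad u=b+u_0(x+6bt,t),
\end{equation}
where $x_0,t_0,b$ are complex constants and $u_0$ is a standard Wronskian
solution.
\end{theorem}

Conversely, all the functions \eqref{alt} solve \eqref{kdv} and belong to
$\mathcal F$ for a suitable $\Gamma$. Coprime elements of $R$, such as
$x$ and $\e^x-1$, can have common zeros. For this reason we work with the
prime factors of $R$ in place of the poles in the complex plane. We need
three elementary facts.

First, the monomials $x^j\e^{\omega x}$ are linearly independent over
$F$. With $z_i=\e^{\omega_ix}$, the ring $R$ is therefore the unique
factorization domain $F[x,z_1^{\pm1},\dots,z_r^{\pm1}]$, whose units are
the nonzero elements $c(t)\e^{\omega x}$. By the \emph{degrees} of an
element we mean its $2r+1$ degrees in $x$, $z_i$ and $z_i^{-1}$. They are
additive under multiplication, and $\pa$ does not increase them.

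Second, a prime $\pi\in R$ does not divide $\pi_x$. Indeed, if
$\pi_x=c\pi$, then the degrees show that $c\in F$, and comparison of
coefficients shows that $\pi$ is a unit. Consequently $\pa$ raises the
order of a pole at $\pi$ by exactly one, whereas $\pa_t$ raises it by at
most one.

Third, fix a total order on $\Gamma$ compatible with addition. Order the
monomials $x^j\e^{\omega x}$, $j\in\mathbb Z$, first by the frequency
$\omega$ and then by $j$. Leading monomials are multiplicative, so they
are defined for all nonzero $h\in\mathcal F$. Write $h\preceq\mu$ if
$h=0$ or if the leading monomial of $h$ does not exceed the monomial
$\mu$. Then
\begin{equation}\label{order}
h\preceq\mu\ \Longrightarrow\ h_t\preceq\mu,\ h_x\preceq\mu;\qquad
h\preceq x^j\ \Longrightarrow\ h_x\preceq x^{j-1}.
\end{equation}
This is clear in $R$. It follows in $\mathcal F$ from the quotient rule,
once the denominator has been given leading frequency zero. If $f\in R$
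has leading monomial $x^n\e^{\omega x}$, then \eqref{order} applied to
$\e^{-\omega x}f$ yields
\begin{equation}\label{lead}
-2(\ln f)_{xx}-2nx^{-2}\preceq x^{-3}.
\end{equation}
If $n=0$, then $(\ln f)_{xx}$ is zero or has negative leading frequency.

The first lemma is an algebraic form of the usual Painlev\'e analysis of
\eqref{kdv}.

\begin{lemma}\label{l:poles}
If $u\in\mathcal F$ solves \eqref{kdv}, then $u=U-2(\ln f)_{xx}$, where
$U,f\in R$, $f\neq0$, and $f$ is coprime to $f_x$.
\end{lemma}

\begin{proof}
Suppose that $u$ has a pole of order $m\ge1$ at a prime $\pi$. The pole
orders of $u_{xxx}$ and $uu_x$ are $m+3$ and $2m+1$, and that of $u_t$ is
at most $m+1$. So $m=2$. Write $u=A/\pi^2$, where $A$ is a unit of the
local ring at $\pi$. The terms of order five give
$12A^2\pi_x-24A\pi_x^3\equiv0$, that is, $A\equiv2\pi_x^2$ modulo $\pi$.
Hence $u=p+w$, where $p=-2(\ln\pi)_{xx}$ and $w=C/\pi$ with $C$ regular
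at $\pi$. The expression
\[
p_{xxx}-6pp_x=-2\Bigl(\frac{\pi\pi_{xxxx}-4\pi_x\pi_{xxx}+3\pi_{xx}^2}
{\pi^2}\Bigr)_x
\]
has a pole of order at most three, and so do $u_t$ and $ww_x$. The
remaining part of \eqref{kdv} is $w_{xxx}-6(pw)_x$, whose term of order
four is $30C\pi_x^3/\pi^4$. Thus $C\equiv0$ modulo $\pi$, and $w$ is
regular at $\pi$.

Let $f$ be the product of the distinct primes at which $u$ has a pole.
Then $U=u+2(\ln f)_{xx}$ has no poles, so it lies in $R$. Since $f$ is
squarefree and $\pi\nmid\pi_x$, it is coprime to $f_x$.
\end{proof}

\begin{lemma}\label{l:back}
In Lemma~\ref{l:poles}, either $U$ is a constant or $u$ is the first
function in \eqref{alt}.
\end{lemma}

\begin{proof}
Put $p=-2(\ln f)_{xx}$. By \eqref{lead}, $p\preceq x^{-2}$ for every
choice of the order on $\Gamma$. If a nonzero frequency occurs in $U$,
choose the order so that it is positive. The leading monomial $\mu$ of
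$u$ then has positive frequency, and $uu_x$ has leading monomial $\mu^2$.
This contradicts \eqref{kdv}, because $u_t+u_{xxx}\preceq\mu$. So
$U\in F[x]$. If $U$ has degree $j\ge2$, then $uu_x$ has leading monomial
$x^{2j-1}$ while $u_t+u_{xxx}\preceq x^j$, which is again impossible.
Hence $U=a(t)x+b(t)$.

In \eqref{kdv}, all terms containing $p$ are $\preceq x^{-2}$. The
equation therefore splits into
\begin{equation}\label{split}
a_t=6a^2,\qquad b_t=6ab,\qquad
6a\,(xp)_x=p_t-6bp_x-6pp_x+p_{xxx}.
\end{equation}
If $a=0$, then $U=b$ is a constant. Suppose that $a\ne0$ and $p\ne0$, and
let $\mu$ be the leading monomial of $p$. If $\mu$ has nonzero frequency,
the left side of the last equation has leading monomial $x\mu$, whereas
the right side is $\preceq\mu$. If $\mu$ has frequency zero, then
\eqref{lead} holds with $n\ge1$. The left side then has leading term
$-12anx^{-2}$, whereas the right side is $\preceq x^{-3}$. Both cases are
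impossible. Thus $a\neq0$ implies $p=0$, and the first two equations of
\eqref{split} give the first function in \eqref{alt}.
\end{proof}

In the rest of this section we write $f_j=\pa^jf$. Condition
\eqref{locus} below is an algebraic form of the locus equations of
\cite{AMM}, which express triviality of the monodromy \cite{DG}. The
proof adapts the invariant subspace argument of Chalykh
\cite{Chalykh,CFV} to the ring $R$.

\begin{lemma}\label{l:chalykh}
Let $0\ne f\in R$ be coprime to $f_1$, and suppose that
\begin{equation}\label{locus}
f_1^2f_4-2f_1f_2f_3+f_2^3\equiv0\pmod f .
\end{equation}
Put $H=\pa^2+2(\ln f)_{xx}$. Then $HK_0=K_0\pa^2$ for some monic
differential operator $K_0$ with coefficients in $\mathcal F$.
\end{lemma}

\begin{proof}
Let $k$ be an indeterminate. For $g,h\in R[k]$ write $g_j=(\pa+k)^jg$ and
$h_j=(\pa+k)^jh$. Let $\mathcal G$ be the $F[k]$-module of those
$g\in R[k]$ for which
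\begin{equation}\label{G}
2f_1g_1-f_2g=fh\quad\text{with some }h\in R[k].
\end{equation}
It contains $fR[k]$. For $g\in\mathcal G$ set $Tg=g_2-k^2g-h$. Direct
differentiation gives
\begin{equation}\label{T}
(H-k^2)\Bigl(\frac gf\,\e^{kx}\Bigr)=\frac{Tg}f\,\e^{kx}.
\end{equation}

We claim that $T\mathcal G\subset\mathcal G$. Applying $\pa+k$ once and
twice to \eqref{G}, we obtain modulo $f$
\[
f_1(2g_2-h)\equiv f_3g-f_2g_1,\qquad
2f_1(g_3-h_1)\equiv f_4g-3f_2g_2+f_2h .
\]
Together with $2f_1g_1\equiv f_2g$, these congruences give
\begin{align*}
f_1^2\bigl[2f_1(g_3-h_1)-f_2(g_2-h)\bigr]
&\equiv f_1^2\bigl[f_4g-2f_2(2g_2-h)\bigr]\\
&\equiv(f_1^2f_4-2f_1f_2f_3+f_2^3)\,g\equiv0 .
\end{align*}
Since $f_1$ is coprime to $f$, we conclude that $g_2-h\in\mathcal G$, and
the claim follows.

Let $x^n\e^{\omega x}$ be the leading monomial of $f$, and put
$\theta=\e^{-\omega x}f^2\in\mathcal G$. By \eqref{G}, $T$ increases none
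of the degrees in $x$, $z_i$ and $z_i^{-1}$. All the elements $T^m\theta$
therefore lie in a finite-dimensional vector space over $F(k)$. Choose a
relation
\[
\sum_{m=0}^sc_mT^m\theta=0,\qquad c_m\in F[k],\quad c_s\ne0,
\]
with $s$ minimal. We now use leading monomials with coefficients in
$F(k)$. By \eqref{T}, $Tg/f$ is obtained from $g/f$ by applying
$\pa^2+2k\pa+2(\ln f)_{xx}$. The leading monomial of $\theta/f$ is $x^n$,
so \eqref{order} and \eqref{lead} give $T^m\theta/f\preceq x^{n-1}$ for
all $m\ge1$. Hence $c_0=0$.

The element $g=\sum_{m=1}^sc_mT^{m-1}\theta$ thus satisfies $Tg=0$, and
it is nonzero by the minimality of $s$. Write $g/f=\sum a_jk^j$ and put
$K_0=\sum a_j\pa^j$. By \eqref{T}, $(HK_0-K_0\pa^2)\e^{kx}=0$, so
$HK_0=K_0\pa^2$. This relation shows that the leading coefficient of
$K_0$ is independent of $x$, and we may divide by it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:complete}]
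By Lemmas~\ref{l:poles} and \ref{l:back}, we may suppose that
$u=b-2(\ln f)_{xx}$ with $b$ constant and $f$ coprime to $f_1$. The
substitution $x\mapsto x-6bt$ is an automorphism of $R$, and
$u(x-6bt,t)-b$ again solves \eqref{kdv}. So we may take $b=0$.

By \eqref{link}, $\kappa=\Delta(f)/f^2$ satisfies $\kappa_x=0$. It
therefore has no poles, and lies in $R$. Hence, modulo $f$,
\[
0\equiv\Delta(f)\equiv-f_tf_1-4f_1f_3+3f_2^2,\qquad
0\equiv\Delta(f)_x\equiv-f_tf_2-3f_1f_4+2f_2f_3 .
\]
Elimination of $f_t$ gives \eqref{locus}. Let
$K_0=\pa^n+q\pa^{n-1}+\cdots$ be the operator of Lemma~\ref{l:chalykh}.
The coefficient of $\pa^n$ in $HK_0=K_0\pa^2$ gives $u=2q_x$. In
particular $u=0$ if $n=0$.

Let $n\ge1$, and choose a real point $(x_1,t_1)$ near which $u$ and the
coefficients of $K_0$ are analytic. Let the column $\Psi_1(x)$ be a
fundamental system of $K_0\psi=0$ at $t=t_1$. Since $K_0\pa^2=HK_0$, we
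have $-\Psi_1''=\Lambda\Psi_1$ for a constant matrix $\Lambda$. Define
$\Psi$ by
\[
\begin{pmatrix}\Psi\\ \Psi_x\end{pmatrix}
=\e^{(x-x_1)A-4(t-t_1)A^3}
\begin{pmatrix}\Psi_1(x_1)\\ \Psi_1'(x_1)\end{pmatrix},\qquad
A=\begin{pmatrix}0&I_n\\-\Lambda&0\end{pmatrix}.
\]
Then $\Psi$ satisfies \eqref{time} and \eqref{space}, and
$\Psi(x,t_1)=\Psi_1(x)$. By Abel's formula, the standard Wronskian
solution $u_0=-2\pa^2\ln W(\Psi)$ equals $2q_x=u$ at $t=t_1$. Both $u$
and $u_0$ are analytic near $(x_1,t_1)$, and \eqref{kdv} determines all
their $t$-derivatives from their values at $t=t_1$. Hence $u=u_0$.
\end{proof}

\begin{corollary}\label{c:q}
Let $0\ne f\in R$. Then $u=-2\pa^2\ln f$ solves \eqref{kdv} if and only
if it is a standard Wronskian solution. This applies whenever $f$ is a
nonzero polynomial expression in the components of solutions of systems
\eqref{question} and in their derivatives. In particular, Wronskians and
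double Wronskians with such entries generate only standard Wronskian
solutions of \eqref{kdv}.
\end{corollary}

\begin{proof}
Suppose that $u$ solves \eqref{kdv}. By \eqref{lead} we have
$u\preceq x^{-2}$, so the polynomial $U=ax+b$ in the proof of
Lemma~\ref{l:back} is zero. The proof of Theorem~\ref{t:complete} then
gives $u=u_0$. The converse is the theorem of \cite{MY}. If $\Phi$ solves
\eqref{question}, then $(\Phi,\Phi_x)$ satisfies linear ordinary
differential systems with constant coefficients in $x$ and in $t$. Its
components therefore lie in $R$ for a suitable $\Gamma$.
\end{proof}

\section{Wronskian solutions with new entries}\label{s:ex}

The following examples satisfy \eqref{time} but not \eqref{space}. We
take $t>0$ and work away from the zeros of the Wronskians.

\subsection{Rational solutions}

The kernel of $M$ is spanned by
\[
\chi_1=t^{-1/3}\mathrm{Ai}\bigl((12t)^{-1/3}x\bigr),\qquad
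\chi_2=t^{-1/3}\mathrm{Bi}\bigl((12t)^{-1/3}x\bigr).
\]
The triple $(0,1,M)$ gives $V=\ker M$. Since $M1=x$, the choice
$V_0=\C x$, $P(\pa)=\pa$, $Q=M$ is also admissible, and for it $V$ is
spanned by $\chi_{1,x}$ and $\chi_{2,x}$. From
$W(\mathrm{Ai},\mathrm{Bi})=1/\pi$ and $12t\chi_{i,xx}=x\chi_i$ we find
\[
W(\chi_1,\chi_2)=\frac1{12^{1/3}\pi t},\qquad
W(\chi_{1,x},\chi_{2,x})=-\frac{x}{12^{4/3}\pi t^2}.
\]
Both Wronskians solve \eqref{bkdv}, and they generate $u=0$ and
$u=2/x^2$. Their entries have order $3/2$ in $x$, so they satisfy no
system of the form \eqref{space} or \eqref{question}.

\subsection{Solitons, positons, negatons and complexitons}

For every standard space $V_0$ the triple $(V_0,1,M)$ is admissible and
has $q_1=0$. Each Wronskian of size $n$ in \cite{MY} thus has a companion
of size $n+2$, containing $\chi_1$ and $\chi_2$, which solves
\eqref{bkdv} and generates the same $u$. For example, let $\eta>0$ and
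\[
\chi_3=\int_\eta^\infty\e^{kx-4k^3t}\,dk
+\int_{-\eta}^\infty\e^{kx-4k^3t}\,dk .
\]
As $M$ acts on the integrand as $\pa_k$, we have
$M\chi_3=-2\cosh(\eta x-4\eta^3t)$. The Wronskian operator of $\ker M$ is
$-M/(12t)$, and so
\[
W(\chi_1,\chi_2,\chi_3)=\frac{\cosh(\eta x-4\eta^3t)}
{6\cdot12^{1/3}\pi t^2},\qquad
u=-\frac{2\eta^2}{\cosh^2(\eta x-4\eta^3t)} .
\]

\subsection{Sharpness of the conditions}

The triple $(0,1,M+\pa)$ has $q_1/q_0=-1/(12t)$, so
$f=c(t)\e^{x/(12t)}$. Here $u=0$ solves \eqref{kdv}, but
$\Delta(f)=-f^2/(12t^2)\ne0$. The two criteria in Theorem~\ref{t:main}
are therefore different.

The triple $(0,1,\pa^d+M)$ with $d\ge4$ has $q_0=1$ and $q_1=0$, so its
Wronskian solves \eqref{bkdv}. The entries satisfy
\[
\pa^d\phi-12t\phi_{xx}+x\phi=0 ,
\]
and no nonzero exponential polynomial in $x$ does so. Gronwall's
inequality, applied to $(\varrho^{-j/d}\pa^j\phi)_{0\le j<d}$ on the disc
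$|x|\le\varrho$, shows that the entries have order at most $1+1/d$. Hence
the order one in Theorem~\ref{t:nec}(ii) cannot be replaced by any larger
constant.

\section{Concluding remarks}

Under the temporal condition \eqref{time}, the entries which lead to
solutions of the KdV equation have been determined completely. They form
a larger class than the one given by $-\Phi_{xx}=\Lambda\Phi$, but each
additional Wronskian reduces to a smaller standard one, up to a factor
$c(t)\e^{\beta(t)x}$. Apart from Galilean transformations and one family
linear in $x$, the standard Wronskian solutions also exhaust the
solutions that are rational in $x$ and in exponentials. For the two
questions of \cite{MY}, Corollary~\ref{c:q} identifies the solutions $u$
that constant coefficient conditions can produce. It does not list the
matrices $A_1,\dots,A_4$ for which a solution is produced.

Two problems remain outside the scope of our arguments.
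\begin{enumerate}
\item Does Theorem~\ref{t:main} have an analogue over an elliptic
background, or over an arbitrary analytic one? By a theorem of Domrin
\cite{Domrin}, the tau function of such a background is entire in $x$,
but the growth estimate in Lemma~\ref{l:v} would have to be replaced.
\item Is there a version of Theorem~\ref{t:complete} for the KP equation?
For sums of exponentials supported on a cube, this is close to the
Schottky-type conjectures formulated by Fevola and Mandelshtam \cite{FM}.
\end{enumerate}

\end{document}
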